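\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Proof}{\noindent{\it Proof\,}:\ }
\newcommand{\QED}{\hfill$\Box$\par\medskip}

\title{Global duality of (2,3,5)-distributions and Lagrangian cone structures}
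\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishikawa, Kitagawa, Tsuchida and Yukuno proved a local duality between $(2,3,5)$-distributions and a class of Lagrangian cone structures. They left open whether the compact flat model has non-flat global perturbations in that class. We extend the duality to closed manifolds, near the flat model and near any other global dual pair whose cones are odd curves. Every nearby cone structure in the class is dual to a global distribution. An infinitesimal deformation of the distribution integrates within the duality exactly when its X-ray transform vanishes. Up to diffeomorphism, every finite jet of a $(2,3,5)$-distribution occurs in a global perturbation of the flat model. In particular non-flat global perturbations exist, and no finite dimensional family contains them all.
\end{abstract}

\section{Introduction}

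Let $D$ be a distribution of rank $2$ on a $5$-manifold $Y$. It is a {\it $(2,3,5)$-distribution} when $\pa D=D+[D,D]$ has rank $3$ and $\pa D+[D,\pa D]=TY$. The study of these distributions goes back to Cartan \cite{Cartan}. Their flat model is a compact homogeneous space of the split group of type $G_2$ (\cite{BM}\cite{IMT}).

Locally, the singular paths of $D$ form a contact $5$-manifold $X$ carrying a field $C$ of Lagrangian cones (\cite{AZ}\cite{IKY}). Ishikawa, Kitagawa, Tsuchida and Yukuno \cite[Theorem 3.1]{IKTY} determined which cone structures appear. They are the non-degenerate ones satisfying one differential condition, and we call them {\it admissible}. The result is a bijection of local isomorphism classes, given by a double fibration
$$
(Y,D)\xleftarrow{\ \pi_Y\ }(Z,E)\xrightarrow{\ \pi_X\ }(X,C).
$$
In the introduction of \cite{IKTY} they leave open whether the flat cone structure has non-flat admissible {\it global} perturbations.

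Hwang and Li gave a holomorphic form of the correspondence and generalized it to higher dimensions (\cite{HL1}\cite{HL2}). Hwang and The applied it to symmetries \cite{HT}, and Ishikawa and Machida found an analogue for $(3,6)$-distributions \cite{IM}. These results concern germs, or neighbourhoods of a rational curve. As far as we know, the global problem has remained open. Rolling spheres with commensurable radii have closed singular paths, but a rational ratio cannot be varied continuously.

In this paper we prove a global form of the duality (Theorem \ref{main}). It holds near every {\it odd closed dual pair}, the flat model being one. Admissibility, which is a local condition, forces all singular paths of a perturbed cone structure to close up. The only obstruction to integrating an infinitesimal deformation of $D$ within the duality is an X-ray transform, and this obstruction imposes no condition on finite jets. Hence every local class in the theorem of \cite{IKTY} occurs, to any given finite order, in an arbitrarily small global perturbation of the flat model (Corollary \ref{flat}). This solves the problem above. We do not claim that infinite jets or whole germs can be prescribed.

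The scheme of proof, an X-ray transform combined with the Nash--Moser theorem, is that of Guillemin for Zoll surfaces \cite{Gui1}. He studied a similar question for closed light rays in \cite{Gui2}. We use Hamilton's implicit function theorem \cite{Ham} in the form given by Ambrozio, Marques and Neves \cite{AMN}. Our right inverse is explicit. It comes from commuting a flow with the fibrewise Hilbert transform, an idea of Pestov and Uhlmann \cite{PU}, and from a non-orientability like the one used by LeBrun and Mason on $\R P^2$ \cite{LM}. The argument that closes the singular paths was suggested by Bryant's work on reversible Finsler spheres \cite{Bryant}.

In \S\ref{s2} we recall the local duality and define closed dual pairs. In \S\ref{s3} we state the main theorem and prove its first part. The linear problem is solved in \S\ref{s4} and the non-linear one in \S\ref{s5}. We treat the flat model in \S\ref{s6}.

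Everything is of class $C^\infty$, and closeness refers to the $C^\infty$-topology.

\section{Pseudo-product structures and closed dual pairs}\label{s2}

For a distribution $E$ we put $\pa E=E+[E,E]$ and $\pa^{(i+1)}E=\pa^{(i)}E+[E,\pa^{(i)}E]$. A {\it pseudo-product structure of $G_2$-type} on a $6$-manifold $Z$ is a sum of line fields $E=K\oplus L$ with growth $(2,3,4,5,6)$ such that
$$
[L,\pa E]\subset\pa E,\qquad [L,\pa^{(2)}E]\subset\pa^{(2)}E,\qquad [K,\pa^{(3)}E]\subset\pa^{(3)}E .
$$
Then $L$ and $K$ are the Cauchy characteristics of $\pa E$ and $\pa^{(3)}E$. In particular $E$ determines them.

By a cone structure on a $5$-manifold $X$ we mean an $\R^\times$-invariant subset $C\subset TX$ such that $P(C)\subset P(TX)$ is a smooth bundle of embedded curves. It is {\it non-degenerate Lagrangian} if it lies in a contact structure $D'$ and each $P(C_x)\subset P(D'_x)$ is a Legendrian curve whose osculating spaces have maximal dimension. Along a local direction field $s$ of $C$, the tangent planes to the cones form a bundle $T_sC$ of rank $2$, and the second osculating spaces form a bundle $O^{(2)}_sC$ of rank $3$. We call a non-degenerate Lagrangian cone structure {\it admissible} if
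$$
\pa(T_sC)\subset O^{(2)}_sC\quad\mbox{for all } s .
$$
The {\it prolongation} of $D$, or of $C$, is the distribution on $P(D)$, or on $P(C)$, whose value at a line is the preimage of that line under the projection.

\begin{Th}[Local duality, \cite{IKTY}]\label{local}
The prolongation of a $(2,3,5)$-distribution is of $G_2$-type, with $L$ vertical. The prolongation of an admissible cone structure is of $G_2$-type, with $K$ vertical.

Conversely, let $E=K\oplus L$ be of $G_2$-type, and let $\pi_Y,\pi_X$ be local quotient maps by $L,K$. Then $\pa E$ descends to a $(2,3,5)$-distribution $D$, and $\pa^{(3)}E$ descends to a contact structure $D'$. The maps $z\mapsto\pi_{Y*}K_z$ and $z\mapsto\pi_{X*}L_z$ identify $E$ locally with the prolongations of $D$ and of an admissible cone structure $C\subset D'$.
\end{Th}

The leaves of $K$ and $L$ project to the singular paths of $D$ and $C$ respectively \cite{IKY}.

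\begin{Def}\label{pair}
{\rm A {\it closed dual pair} $(Y,D;X,C)$ is given by a structure of $G_2$-type on a closed connected manifold $Z$, together with circle bundles $\pi_Y:Z\to Y$ and $\pi_X:Z\to X$ whose vertical bundles are $L$ and $K$. We require that $z\mapsto\pi_{Y*}K_z$ be a diffeomorphism onto $P(D)$, and that
$$
j:Z\to P(TX),\qquad j(z)=\pi_{X*}L_z,
$$
be an embedding. Its image is $P(C)$. The pair is {\it odd} if $L$ is non-orientable along the $\pi_X$-fibres.}
\end{Def}

Since $L$ is the pull-back of the tautological bundle by $j$, oddness means that the closed curve $P(C_x)$ is not contractible in $P(T_xX)$. Either of $(Y,D)$ and $(X,C)$ determines the pair up to isomorphism. The map $(\pi_Y,\pi_X):Z\to Y\times X$ determines all the data, and we use it to speak of nearby pairs and of smooth families of pairs. A cone structure on $X$ is close to $C$ if its projectivization is the image of a fibre-preserving embedding close to $j$.

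\begin{Ex}\label{model}
{\rm (The flat model, \cite{IMT}.) Let $Y=G_2'/P_1$ be the quadric of null lines in the imaginary split octonions. Let $X=G_2'/P_2$ be the space of planes on which the product vanishes, and let $Z=G_2'/B$ be the space of incident pairs. This is a closed dual pair in which every $P(C_x)$ is a real twisted cubic. A cubic has odd degree, so the pair is odd. Note that $Y$ is the quadric itself, not its double cover.}
\end{Ex}

We shall use the Hamiltonian description of singular paths (\cite{AZ}\cite{Zel}). Fix a Riemannian metric on $Y$. Let $N=(\pa D)^\perp\subset T^*Y$ be the annihilator of $\pa D$, and let $\Sigma=N\setminus0$. We denote by $\pi:\Sigma\to Y$ the projection, by $\la$ the Liouville form on $\Sigma$, and by $e$ the Euler field. Thus $\la(e)=0$ and $i_ed\la=\la$.

For a local orthonormal frame $\eta_1,\eta_2$ of $D$ put $\eta_3=[\eta_1,\eta_2]$, $\eta_4=[\eta_1,\eta_3]$, $\eta_5=[\eta_2,\eta_3]$ and $h_i(p)=\langle p,\eta_i\rangle$. Let $\vec h_i$ be the cotangent lift of $\eta_i$, and set
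$$
\ka=h_5\vec h_1-h_4\vec h_2 .
$$
We call a vector field on a vector bundle {\it quadratic} if, in linear trivializations, its base components are linear and its fibre components are quadratic forms in the fibre variables.

\begin{Lem}\label{spray}
{\rm (1)} $\ka$ is a globally defined quadratic vector field on $N$. On $\Sigma$ it spans $\Ker d\la$, and $\la(\ka)=0$.

{\rm (2)} The map $p\mapsto\pi_*\ka(p)$ is a linear isomorphism $N\to D$. Under $P(N)\cong P(D)$, the kernel of $\la$ becomes $\pa^{(3)}E$ and the direction of $\ka$ becomes $K$.

{\rm (3)} Suppose $D$ belongs to an odd closed dual pair. Then the orbits of $\ka$ in $\Sigma$ are the fibres of a circle bundle. They project diffeomorphically to the $\pi_X$-fibres, and $N$ is non-orientable along each of them.
\end{Lem}

\Proof
We have $\Sigma=\{h_1=h_2=h_3=0,\ (h_4,h_5)\ne0\}$ and $\vec h_i(h_k)=\langle p,[\eta_i,\eta_k]\rangle$. The kernel of $d\la$ consists of the vectors $c_1\vec h_1+c_2\vec h_2+c_3\vec h_3$ tangent to $\Sigma$. Tangency means $c_3=0$ and $c_1h_4+c_2h_5=0$, so $\ka$ spans the kernel. The same bracket formula shows that $\ka(h_4)$ and $\ka(h_5)$ are quadratic in $(h_4,h_5)$. A change of frame by a matrix $M$ multiplies $\pi_*\ka=h_5\eta_1-h_4\eta_2$, and hence $\ka$, by $(\det M)^2=1$. This proves (1) and the first claim of (2).

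At the line spanned by $c_1\eta_1+c_2\eta_2$, the space $\pa^{(3)}E$ is the preimage of $\pa D+\R(c_1\eta_4+c_2\eta_5)$. For $(c_1,c_2)=(h_5,-h_4)$ this is the preimage of $\Ker p$. Thus $\ka$ projects to the Cauchy characteristic of $\pa^{(3)}E$, which is $K$.

For (3), let $p\in\Sigma$ lie over $z$. By (2), $\la_p$ is the pull-back of a unique covector in $\Sigma_X=(D')^\perp\setminus0$ at $\pi_X(z)$. This identifies $\Sigma$ with $Z\times_X\Sigma_X$, and $\la$ with the pull-back of the Liouville form of $\Sigma_X$. The circle fibres of $\Sigma\to\Sigma_X$ are therefore tangent to $\Ker d\la$, so they are the orbits. Along a $\pi_X$-fibre, $N\cong\pa E/L$ is an extension of $\pa E/E\cong K\otimes L$ by $K$. There $K$ is trivial and $L$ is not.
\QED

An {\it infinitesimal deformation} of $D$ is a section $b$ of $\Hom(D,TY/D)$. For a closed dual pair, its {\it X-ray transform} is the function
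$$
Ib(\gamma)=\oint_\gamma\langle p(t),\,b(\dot y(t))\rangle\,dt
$$
on the set of orbits $\gamma(t)=(y(t),p(t))$ of $\ka$, that is, of abnormal bi-extremals.

\section{Global duality}\label{s3}

\begin{Th}\label{main}
Let $(Y,D_0;X,C_0)$ be an odd closed dual pair.

{\rm (1)} There is a neighbourhood $\cU$ of $C_0$ such that every admissible $C\in\cU$ belongs to an odd closed dual pair $(Y,D;X,C)$. This pair can be chosen to tend to the given one as $C\to C_0$. Thus the local duality extends to bijections of global isomorphism classes
$$
\left\{\begin{array}{c}\mbox{\rm admissible}\\ C\in\cU\end{array}\right\}\!/\!\cong
\ \longleftrightarrow\
\left\{\begin{array}{c}\mbox{\rm closed dual pairs}\\ \mbox{\rm with } C\in\cU\end{array}\right\}\!/\!\cong
\ \longleftrightarrow\
\left\{\begin{array}{c}\mbox{\rm distributions } D\\ \mbox{\rm of these pairs}\end{array}\right\}\!/\!\cong .
$$

{\rm (2)} An infinitesimal deformation $b$ of $D_0$ equals $\frac{d}{dt}D_t|_{t=0}$ for a smooth family of closed dual pairs $(Y,D_t;X,C_t)$ through the given one if and only if $Ib=0$.

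{\rm (3)} Let $A\subset Y$ be finite, let $k\ge0$, and let $\mathcal V$ be a neighbourhood of the given pair. Then every $k$-jet along $A$ of a rank $2$ distribution, sufficiently close to the $k$-jet of $D_0$, is the jet of the distribution of a closed dual pair in $\mathcal V$.
\end{Th}

For the flat model the closeness assumption in (3) can be removed.

\begin{Cor}\label{flat}
Let $(Y,D_0;X,C_0)$ be the flat model, let $\cU$ be any sufficiently small neighbourhood of $C_0$, and let $k\geq 0$.

{\rm (1)} Assign an arbitrary germ of a $(2,3,5)$-distribution to each point of a finite set $A\subset Y$. There is an admissible $C\in\cU$ whose dual agrees to order $k$, at each point of $A$, with a germ isomorphic to the assigned one.

{\rm (2)} Every germ of an admissible cone structure at a direction agrees to order $k$, after a local diffeomorphism, with a germ of an admissible $C\in\cU$.

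{\rm (3)} $\cU$ contains admissible non-cubic cone structures with non-flat duals. No smooth finite dimensional family of distributions represents all isomorphism classes of duals of admissible members of $\cU$.
\end{Cor}

\noindent{\it Proof of Theorem \ref{main} {\rm (1)}.}
Let $C$ be admissible and close to $C_0$. Identify $P(C)$ with $Z$ over $X$. By Theorem \ref{local} we obtain a structure $E=K\oplus L$ of $G_2$-type, with the original $K$ and with $L$ close to the original line field. We first show that the leaves of $L$ are closed.

Let $\widehat Z\to Z$ be the double cover of orientations of $L$, with deck transformation $\sigma$. Let $f_t$ be the flow on $\widehat Z$ of the positive unit section of $L$, for a fixed metric on $Z$. Then $\sigma f_t\sigma=f_{-t}$, and $f_t$ preserves $L$ and $\pa E$. So each $z\in\widehat Z$ defines a curve
$$
t\longmapsto (f_{-t})_*(E/L)_{f_t(z)}\ \in\ P\big((\pa E/L)_z\big)\cong\R P^1 .
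$$
This curve is an immersion, because $[L,K]\not\subset E$. For $C=C_0$ it is the parametrization of $P(D_{0,y})$ by the fibre $\pi_Y^{-1}(y)$. In that case it first returns to its starting point after exactly one circuit of the fibre.

By the implicit function theorem, for $C$ close to $C_0$ the first return time $\tau(z)>0$ still exists and is smooth in $z$. The map
$$
\rho(z)=f_{\tau(z)}(z)
$$
is a diffeomorphism of $\widehat Z$ close to the identity. If we run the flow backwards from $\rho(z)$, the first return occurs at $z$. Hence $\rho\sigma\rho=\sigma$.

The differentials of $\rho$ and of $f_{\tau(z)}$ at $z$ agree modulo $L$. By the definition of $\tau$, it follows that $\rho$ preserves $E$. Therefore it preserves $K$ and $L$. Since the pair is odd, the fibres of $\widehat Z\to X$ are connected, so they are the leaves of $K$. Thus $\rho$ covers a diffeomorphism $\psi$ of $X$ close to the identity. As $\sigma$ covers the identity, $\rho\sigma\rho=\sigma$ gives $\psi^2=\id$.

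An involution which is $C^1$-close to the identity is trivial. Indeed, in a chart the map $\chi=\psi-\id$ satisfies
$$
2|\chi(x)|=|\chi(\psi(x))-\chi(x)|\le\|d\chi\|\,|\chi(x)| .
$$
So $\psi=\id$. Because $\rho$ preserves $L$, the points $z$ and $\rho(z)$ then have the same image in $P(TX)$. This means $\rho(z)\in\{z,\sigma z\}$, and hence $\rho=\id$.

Every orbit of $f_t$ is thus closed, and $\tau(z)$ is one of its periods. The function $\tau$ is $\sigma$-invariant, and by continuity it is constant on orbits. Embed $Y$ in a Euclidean space, let $r$ be a tubular retraction onto $Y$, and put
$$
\pi_Y'(z)=r\Big(\int_0^1\pi_Y\big(f_{s\tau(z)}(z)\big)\,ds\Big).
$$
This defines a map $Z\to Y$ which is constant on the leaves of $L$ and tends to $\pi_Y$ as $C\to C_0$. It is therefore a circle bundle with vertical bundle $L$.

By Theorem \ref{local}, $D=\pi'_{Y*}(\pa E)$ is a $(2,3,5)$-distribution on $Y$. The induced map $Z\to P(D)$ is close to the corresponding diffeomorphism for $C_0$, so it is a diffeomorphism. We have obtained a closed dual pair, which is odd by continuity. The bijections follow because each member determines the pair.
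\QED

\section{Singular paths and the Hilbert transform}\label{s4}

From now on $N,\Sigma,\la_0,\ka_0$ belong to the given odd pair, and $Z=P(N)$. Let $\varphi_t$ be the flow of $\ka_0$, and let $T:\Sigma\to\R$ be its period function, which is smooth by Lemma \ref{spray}.

Let $\cF_m$ be the space of functions on $\Sigma$ with $g(cp)=c^mg(p)$ for all $c\in\R^\times$. Let $\cP_m\subset\cF_m$ consist of those which are polynomial on the fibres. We write $\tF_m$ and $\widetilde\cP_m$ for the corresponding spaces of functions with values in the orientation line bundle of $N$. The elements of $\cF_m$ and $\tF_m$ are the sections of line bundles over $Z$. A quadratic vector field raises $m$ by one and preserves polynomials.

A local orthonormal frame of $N$ gives a complex fibre coordinate $w$. Each $g\in\cF_m$ has a Fourier expansion
$$
g=\sum_{\mu+\nu=m}g_{\mu\nu}(y)\,w^\mu\bar w^\nu\qquad(\mu,\nu\in\mathbb Z).
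$$
The {\it Hilbert transform} $H$ multiplies each term by $-i\,{\rm sgn}(\mu-\nu)$. It changes sign with the orientation of the frame, so it defines maps $\cF_m\to\tF_m$ and $\tF_m\to\cF_m$. For $g\in\cF_2$ we have
\begin{equation}\label{H2}
H^2g=-g+g_{11}|w|^2\equiv-g\pmod{\cP_2}.
\end{equation}
Let $\Pi:\cF_2\to\cP_2$ be the projection which keeps the terms with $\mu,\nu\ge0$.

\begin{Lem}\label{comm}
If $\ka$ is any quadratic vector field on $N$, then $[\ka,H]$ maps $\tF_1$ into $\cP_2$ and $\cF_1$ into $\widetilde\cP_2$.
\end{Lem}

\Proof
The claim is local on $Y$, and we may complexify. Let $\cF^+_m$ consist of the series having only terms with $\mu\ge0$. Define $\cF_m^-$ likewise by $\nu\ge0$. Then $\cF_1=\cF_1^++\cF_1^-$, and $H\equiv\mp i$ on $\cF_m^\pm$ modulo $\cP_m$.

The field $\ka$ is a combination, with coefficients depending on $y$, of $w\pa_{y_l}$, $\bar w\pa_{y_l}$ and quadratic monomials times $\pa_w$ or $\pa_{\bar w}$. Each of these maps $\cF_1^\pm$ into $\cF_2^\pm$. So for $v\in\cF_1^\pm$, both $\ka Hv$ and $H\ka v$ equal $\mp i\ka v$ modulo $\cP_2$.
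\QED

\begin{Lem}\label{transport}
{\rm (1)} The map $\ka_0:\tF_1\to\tF_2$ is bijective, with inverse
$$
Gg(p)=-\frac12\int_0^{T(p)}g(\varphi_tp)\,dt .
$$
Here the values of $g$ are compared by parallel transport along the orbit.

{\rm (2)} A function $g\in\cF_2$ lies in $\ka_0\cF_1$ if and only if its integral over every orbit is zero.

{\rm (3)} For every $g\in\cF_2$ we have $g+\ka_0HGHg\in\cP_2$.
\end{Lem}

\Proof
(1) The orientation bundle has holonomy $-1$ along every orbit. Differentiation along the flow gives $\ka_0Gg=-\frac12(-g-g)=g$. The holonomy also shows that the solution is unique, and uniqueness gives its homogeneity.

(2) Necessity is clear. If the integrals vanish, then $v(p)=T(p)^{-1}\int_0^{T(p)}t\,g(\varphi_tp)\,dt$ is the unique solution of $\ka_0v=g$ with mean zero on each orbit. Again uniqueness gives $v\in\cF_1$.

(3) By Lemma \ref{comm} and (\ref{H2}), $\ka_0HGHg\equiv H\ka_0GHg=H^2g\equiv-g$ modulo $\cP_2$.
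\QED

Part (3) says that every function in $\cF_2$ has the same orbit integrals as an explicit quadratic form. The next result shows that the quadratic forms with zero orbit integrals are plentiful.

\begin{Prop}\label{jets}
Let $A\subset Y$ be finite and $k\ge0$. Every $k$-jet along $A$ of a section of $S^2N^*$ is the jet of an element of $\cP_2\cap\ka_0\cF_1$.
\end{Prop}

\Proof
Let $\delta$ be a linear functional on $\cP_2$ which depends only on the $k$-jet along $A$ and vanishes on $\cP_2\cap\ka_0\cF_1$. We must show that $\delta=0$. By Lemma \ref{transport} (3), the formula
$$
u(g)=\delta(g+\ka_0HGHg)\qquad(g\in\cF_2)
$$
defines a generalized section $u$ of a line bundle on $Z$. The assumption on $\delta$ gives
\begin{equation}\label{u}
u|_{\cP_2}=\delta,\qquad u(\ka_0v)=0\quad(v\in\cF_1).
\end{equation}
The second identity is a linear ordinary differential equation for $u$ along $K$. Hence $\supp u$ is a union of leaves of $K$. We shall prove that it is empty.

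Write $Z_y=\pi_Y^{-1}(y)$, and put
$$
S=\pi_X^{-1}\big(\pi_X(\pi_Y^{-1}(A))\big).
$$
This is a union of leaves of $K$, and it is the image of a compact surface. For $y\notin A$ the set $S\cap Z_y$ is finite. Otherwise the immersed curve $\pi_X(Z_y)$ would meet $\pi_X(Z_{y'})$, for some $y'\in A$, in a convergent sequence of distinct points. The two curves would be tangent at the limit. This would give $j(z)=j(z')$ with $z\in Z_y$ and $z'\in Z_{y'}$, contrary to the injectivity of $j$.

Define $u'(g)=u(Hg)$ for $g\in\tF_2$. Writing $g=\ka_0Gg$ and using Lemma \ref{comm} and (\ref{u}), we get
$$
u'(g)=-\delta\big([\ka_0,H]Gg\big).
$$
If $\supp g$ misses $S$, then $Gg$ vanishes near $\pi_Y^{-1}(A)$, and so $u'(g)=0$. Thus $\supp u'\subset S$. By (\ref{H2}) we have $u(g)=-u'(Hg)+\delta(g_{11}|w|^2)$. Since $H$ acts fibrewise, it follows that
\begin{equation}\label{null}
\supp u\subset\pi_Y^{-1}(\pi_Y(S)).
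\end{equation}
The right side has measure zero in $Z$.

Let $y\notin A$, and suppose that $Z_y\not\subset\supp u$. Then some closed arc of $Z_y$ misses both $\supp u$ and $S$. So in an orthonormal trivialization, $u$ and $u'$ both vanish on $O\times J$, where $O$ is a neighbourhood of $y$ and $J$ is an open arc. For real $\chi\in C_c^\infty(O)$ consider the functional
$$
\phi\longmapsto(u+iu')(\chi\otimes\phi)=u\big(\chi\otimes(1+iH)\phi\big)
$$
on functions $\phi$ on the circle. It vanishes on $J$ and annihilates all negative Fourier modes.

Such a functional is zero. Indeed, its convolution with a narrow bump function is the smooth boundary value of a holomorphic or anti-holomorphic function on the disc. That boundary value vanishes on an arc, hence identically. Taking real parts, we conclude that $u=0$ over $O$.

Thus, for $y\notin A$, the fibre $Z_y$ is either contained in $\supp u$ or disjoint from it. The same holds for $y\in A$. For if $\supp u$ meets $Z_y$, then it contains a leaf of $K$ through a point of $Z_y$. It therefore contains whole fibres converging to $Z_y$, and it is closed.

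So $\supp u$ is a union of leaves of $L$, as well as of $K$. Since $E$ is bracket generating and $Z$ is connected, Chow's theorem shows that $\supp u$ is empty or all of $Z$. By (\ref{null}) it is empty. Hence $\delta=0$ by (\ref{u}).
\QED

\section{Perturbations with closed singular paths}\label{s5}

We use the following form of Hamilton's implicit function theorem with quadratic error \cite[Part III, Theorem 3.3.1]{Ham}.

\begin{Th}[{\cite[Theorem 5.1]{AMN}}]\label{NM}
Let $F_1,F_2$ be tame Fr\'echet spaces, let $O\subset F_1$ be an open neighbourhood of $0$, and let $\Lambda:O\to F_2$ be smooth tame with $\Lambda(0)=0$. Suppose there are smooth tame maps $V:O\times F_2\to F_1$, linear in the last variable, and $Q:O\times F_2\times F_2\to F_2$, bilinear in the last two, such that
$$
d\Lambda(f)V(f)\beta=\beta+Q(f)\{\Lambda(f),\beta\}.
$$
Then there is a smooth tame map $\Gamma$ from a neighbourhood of $0$ in $\Ker d\Lambda(0)$ into $\Lambda^{-1}(0)$, with $\Gamma(0)=0$ and $d\Gamma(0)$ equal to the inclusion.
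\end{Th}

Let $D_0^c\cong TY/D_0$ be the orthogonal complement of $D_0$. The distributions near $D_0$ are the graphs $D_a$ of small sections $a$ of $\Hom(D_0,D_0^c)$. Let $\iota_a:N\to(\pa D_a)^\perp$ be the inverse of the orthogonal projection. Pulling back by $\iota_a$ the Liouville form and the vector field of Lemma \ref{spray}, we get a $1$-form $\la_a$ and a quadratic vector field $\ka_a$ on the fixed manifold $\Sigma$. Both are non-linear differential operators in $a$.

Write $\pa_b$ for the derivative with respect to $a$ in the direction $b$. Write $\pi_*\ka_a(p)=\eta+a\eta$, where $\eta=\eta_a(p)$ defines an isomorphism $N\to D_0$. We differentiate the identity $\langle\iota_ap,\eta+a\eta\rangle=0$ with $\eta\in D_0$ held fixed, and obtain
\begin{equation}\label{mu}
(\pa_b\la_a)(\ka_a)(p)=-\langle\iota_ap,\,b\,\eta_a(p)\rangle=:\mu_a(b)(p).
\end{equation}
The map $p\mapsto\iota_ap|_{D_0^c}$ is injective. Hence $\mu_a:\Hom(D_0,D_0^c)\to S^2N^*$ is a surjective bundle map. Let $\mu_a^\dagger=\mu_a^t(\mu_a\mu_a^t)^{-1}$ be its right inverse. Note that
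\begin{equation}\label{Imu}
Ib(\gamma)=-\oint_\gamma\mu_0(b)\,dt .
\end{equation}

Let $\cW$ be the space of $\R^\times$-invariant vector fields on $\Sigma$. Let $\cA$ be the space of $1$-forms $\beta$ on $\Sigma$ which are homogeneous of degree $1$ under $\R^\times$ and satisfy $\beta(e)=0$. The forms $\la_a$ and $\pa_b\la_a$ lie in $\cA$. Put
$$
\vartheta=\frac{\langle\pi_*\ka_0,\pi_*(\cdot)\rangle}{|\pi_*\ka_0|^2},\qquad \vartheta_a=\frac{\vartheta}{\vartheta(\ka_a)} .
$$
These forms are homogeneous of degree $-1$ and vanish on $e$. For small $a$ the form $d\la_a$ is non-degenerate on $\Ker\vartheta$.

\begin{Lem}\label{lie}
Let $\beta\in\cA$ and $v\in\cF_1$ satisfy $\beta(\ka_a)=\ka_av$. Then there is a unique $\xi\in\cW$ with $\vartheta(\xi)=0$ and $i_\xi d\la_a=\beta-dv$. It satisfies $\cL_\xi\la_a=\beta$.
\end{Lem}

\Proof
The form $\beta-dv$ annihilates $\Ker d\la_a$. So $\xi$ exists and is unique, and uniqueness makes it invariant. Evaluating the equation on $e$ gives $-\la_a(\xi)=-v$. Hence $\cL_\xi\la_a=i_\xi d\la_a+dv=\beta$.
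\QED

Let $\Sigma_1\subset N$ be the unit circle bundle, with a metric invariant under $-1$. Identify $\Sigma$ with $\Sigma_1\times\R$ by $p\mapsto(p/|p|,\log|p|)$, and use the product metric. For small $W\in\cW$ the map $\Phi=\Phi_W:p\mapsto\exp_pW(p)$ is an $\R^\times$-equivariant diffeomorphism of $\Sigma$. It acts on $\tF_m$ by parallel transport along the paths $\exp_p tW(p)$. For small $f=(a,W)$ we define
$$
\Lambda(f)=\Phi^*\la_a-\la_0\ \in\cA .
$$
Its derivative is
\begin{equation}\label{dL}
d\Lambda(f)(b,U)=\Phi^*(\pa_b\la_a+\cL_\xi\la_a),\qquad \xi\circ\Phi=(d\exp)_W\,U .
\end{equation}
Here $U\mapsto\xi$ is a bijection of $\cW$.

\begin{Prop}\label{approx}
The map $\Lambda$ satisfies the hypotheses of Theorem \ref{NM}.
\end{Prop}

\Proof
We first compare $\ka_a$ with a periodic vector field. Put
$$
\hat\ka=\Phi^*\ka_a,\qquad c=\vartheta(\hat\ka)\in\cF_0,\qquad \ka'=\Phi_*(c\ka_0).
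$$
The function $c$ is close to $1$. By Lemma \ref{transport} (1), the map $\ka':\tF_1\to\tF_2$ has the inverse
$$
G_fg=\Phi_*G(c^{-1}\Phi^*g).
$$
For a $1$-form $\alpha$, let $\Omega\alpha$ be the section of $\Ker\vartheta$ such that $i_{\Omega\alpha}d\la_0=\alpha$ on $\Ker\vartheta$. The field $\hat\ka-c\ka_0$ lies in $\Ker\vartheta$, and $\hat\ka$ spans the kernel of $d(\la_0+\Lambda(f))$. Therefore
\begin{equation}\label{diff}
\ka_a-\ka'=-\Phi_*\Omega\big(i_{\hat\ka}\,d(\Lambda(f))\big).
\end{equation}

Given $\beta\in\cA$, define successively
$$
g=(\Phi_*\beta)(\ka_a)\in\cF_2,\qquad v=-HG_fHg\in\cF_1,
$$
$$
b=\mu_a^\dagger\,\Pi(g-\ka_av),\qquad \varepsilon=(1-\Pi)(g-\ka_av).
$$
By (\ref{mu}), the form $\beta'=\Phi_*\beta-\pa_b\la_a-\varepsilon\vartheta_a\in\cA$ satisfies $\beta'(\ka_a)=\ka_av$. Let $\xi$ be given by Lemma \ref{lie} for $\beta'$ and $v$. Let $U$ correspond to $\xi$ in (\ref{dL}), and set $V(f)\beta=(b,U)$. Then
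$$
d\Lambda(f)V(f)\beta=\beta-\Phi^*(\varepsilon\vartheta_a).
$$
By Lemma \ref{comm} and (\ref{H2}) we have, modulo $\cP_2$,
$$
g-\ka_av\equiv g+H\ka_aG_fHg=g+H^2g+H(\ka_a-\ka')G_fHg\equiv H(\ka_a-\ka')G_fHg .
$$
Together with (\ref{diff}), this gives $-\Phi^*(\varepsilon\vartheta_a)=Q(f)\{\Lambda(f),\beta\}$, where
$$
Q(f)\{\alpha,\beta\}=\Phi^*\Big(\vartheta_a\cdot(1-\Pi)H\Big[\big(\Phi_*\Omega(i_{\hat\ka}d\alpha)\big)(G_fHg)\Big]\Big).
$$
This expression is bilinear in $\alpha$ and $\beta$.

It remains to check tameness. A homogeneous tensor on $\Sigma$ is a collection of tensors on the closed manifold $\Sigma_1$, with prescribed parities under $-1$. Elements of $\tF_m$ are described in the same way on a double cover. All our spaces are thus spaces of sections of vector bundles over closed manifolds, and they are tame. In this description $\Phi$ is a diffeomorphism of $\Sigma_1$ together with a translation along $\R$.

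The maps $\Lambda$, $V$ and $Q$ are composed of three kinds of operations:
\begin{itemize}
\item non-linear differential operators, including the pointwise solution of invertible linear systems;
\item composition with, pull-back by and push-forward by diffeomorphisms near the identity;
\item the linear operators $H$, $\Pi$ and $G$, which do not depend on $f$.
\end{itemize}
The first two kinds are smooth tame, and so are compositions of smooth tame maps \cite[Part II, \S2]{Ham}. In an orthonormal trivialization, $H$ and $\Pi$ commute with the base and angular derivatives and are bounded from $C^1$ to $C^0$. So they are bounded from $C^{l+1}$ to $C^l$ for every $l$. The operator $G$ is an integral along a fixed smooth flow over a smooth time, so it is bounded on every $C^l$. Hence these three operators are tame as well.
\QED

\noindent{\it Proof of Theorem \ref{main} {\rm (2)} and {\rm (3)}.}
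Suppose $\Lambda(a,W)=0$ with $(a,W)$ small. Then $\Phi$ maps $\Ker d\la_0$ to $\Ker d\la_a$. Let $\bar\Phi$ be the induced diffeomorphism of $Z$. Pull back the prolongation of $D_a$ by
$$
Z\xrightarrow{\ \bar\Phi\ }P(N)\xrightarrow{\ \iota_a\ }P((\pa D_a)^\perp)\cong P(D_a).
$$
By Lemma \ref{spray}, the result is a structure of $G_2$-type whose line fields are the vertical bundles of $\pi_X$ and of $\pi_Y\circ\bar\Phi$. Its map $j$ is close to the original embedding, so it is an embedding. Thus $(\pi_Y\circ\bar\Phi,\pi_X)$ is a closed dual pair with distribution $D_a$. It depends smoothly on $(a,W)$, and its cone structure is admissible by Theorem \ref{local}.

Let $Ib=0$. By (\ref{Imu}) and Lemma \ref{transport} (2), there is $v\in\cF_1$ with $\ka_0v=-\mu_0(b)$. Lemma \ref{lie} then gives $U\in\cW$ with $\cL_U\la_0=-\pa_b\la_a|_{a=0}$. So $(b,U)\in\Ker d\Lambda(0)$. With $\Gamma$ given by Theorem \ref{NM} and Proposition \ref{approx}, the curve $\Gamma(tb,tU)$ defines a smooth family of closed dual pairs with velocity $b$.

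Conversely, take such a family and write $D_t=D_{a(t)}$. By Lemma \ref{spray} (3), every orbit $\gamma_0$ of $\ka_0$ extends to a smooth family of closed orbits $\gamma_t$ of $\ka_{a(t)}$. These satisfy $\oint_{\gamma_t}\la_{a(t)}=0$. Differentiate at $t=0$. The variation of the curve contributes nothing, since $\gamma_0$ is tangent to $\Ker d\la_0$. By (\ref{mu}) and (\ref{Imu}), the remaining term is $-Ib(\gamma_0)$. This proves (2).

For (3), let $b_1$ be any infinitesimal deformation. By Proposition \ref{jets} there is $q\in\cP_2\cap\ka_0\cF_1$ with the same $k$-jet along $A$ as $\mu_0(b_1)$. Put
$$
b=b_1+\mu_0^\dagger(q-\mu_0(b_1)).
$$
Then $b$ has the same $k$-jet along $A$ as $b_1$. Moreover $\mu_0(b)=q$, so $Ib=0$.

Hence the linear map $(b,U)\mapsto j^k_Ab$ from $\Ker d\Lambda(0)$ to the finite dimensional space of $k$-jets is onto. Choose a subspace on which it is bijective. On a neighbourhood of $0$ in this subspace, take the $k$-jet along $A$ of the first component of $\Gamma$. This is a smooth map with invertible derivative at $0$. The inverse function theorem and the continuity of $\Gamma$ give (3).
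\QED

\section{Non-flat perturbations of the cubic cone structure}\label{s6}

\noindent{\it Proof of Corollary \ref{flat}.}
(1) Write a germ of a $(2,3,5)$-distribution in privileged coordinates of weights $(1,1,2,3,3)$. Pull it back by the weighted dilation with ratio $\epsilon$. As $\epsilon\to0$, the result converges smoothly near the origin to the nilpotent approximation (see \cite[Chapter 8]{Mon}). For growth $(2,3,5)$ this is the invariant distribution on the free nilpotent group of rank $2$ and step $3$, which is locally isomorphic to $D_0$.

So each assigned germ has an isomorphic copy, at the corresponding point of $A$, whose $k$-jet is as close as we like to that of $D_0$. Now apply Theorem \ref{main} (3).

(2) By Theorem \ref{local}, the given germ comes from a germ of a distribution $D$ at a point $y$, together with a line in $D_y$. At that line, any finite jet of $K$, of $L$ and of a flow box for $K$ is determined by a finite jet of $D$ at $y$. The same is then true of the cone structure. So (2) follows from (1), applied with a larger order.

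(3) The Cartan tensor at a point depends on a finite jet, and it is non-zero for some germs \cite{Cartan}. By (1) there is an admissible $C\in\cU$ with a non-flat dual. Such a $C$ is not cubic, since the dual of an admissible cubic cone structure is flat \cite[Proposition 4.1]{IKTY}.

Suppose that a smooth family with $m$ parameters represents all the duals. Fix $y\in Y$. The $k$-jets at $y$ of germs isomorphic to germs in the family are obtained from the parameter and the $(k+1)$-jet of a local diffeomorphism. They therefore lie in the smooth image of a manifold of dimension $m+5\binom{k+6}{5}$. By Theorem \ref{main} (3), they contain an open subset of the space of $k$-jets, which has dimension $6\binom{k+5}{5}$. The second number exceeds the first for large $k$. This contradicts Sard's theorem.
\QED

\begin{Rem}
{\rm Non-flat perturbations cannot have small support. Let $C$ be as in Theorem \ref{main} (1) for the flat model. Suppose $C=C_0$ outside a closed set which contains no singular path of $C$, for instance a small ball. Then every $\pi_Y$-fibre has a point near which $E$ is isomorphic to the flat structure. By Theorem \ref{local}, the dual $D$ is flat near every point of $Y$.}
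\end{Rem}

\begin{Rem}
{\rm Corollary \ref{flat} has no holomorphic counterpart. A compact complex curve close to a twisted cubic is again a twisted cubic, and admissible cubic cone structures are flat (see \cite[\S1]{HT}). The corollary also contrasts with the rigidity of Zoll projective structures on $\R P^2$ \cite{LM}. Lemma \ref{transport} holds on $\R P^2$ too, with $N$ replaced by the tangent bundle. But there the geodesics through one point cover the whole surface, so the set in (\ref{null}) is not null and the proof of Proposition \ref{jets} does not apply.}
\end{Rem}

\end{document}
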